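\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{defi}{Definition:}[section]
\newtheorem{theo}[defi]{Theorem:}
\newtheorem{prop}[defi]{Proposition:}
\newtheorem{lemma}[defi]{Lemma:}
\newtheorem{cor}[defi]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[defi]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[defi]{Example:}}

\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\EM}{\mathcal{E}_{\mathrm{M}}}
\newcommand{\Lb}{\mathcal{L}_{\mathrm{b}}}
\newcommand{\rsep}{r_{\mathrm{sep}}}
\newcommand{\htop}{h_{\mathrm{top}}}
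\newcommand{\hsim}{h_{\mathrm{sim}}}
\newcommand{\hB}{h_{\mathrm{B}}}
\newcommand{\hP}{h_{\mathrm{P}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{The Variational Principle for the Metric Entropy of Nonautonomous Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary sequence of continuous maps $f_n:X_n\rightarrow X_{n+1}$ between compact metric spaces, we give a topological formula for the supremum of Kawan's metric entropy over all invariant sequences of measures. This replaces Kawan's variational inequality by an identity, which needs no equicontinuity and holds on every analytic set of initial states. We also characterize the systems with a measure of maximal entropy. For uniformly totally bounded spaces, the supremum lies between the Bowen entropy and the packing entropy, and it can differ from either. If such a system is topologically exact, the entropy of a generic measure equals the topological entropy. In contrast, there is a sequence of two logistic maps with positive topological entropy for which all measures have entropy zero.
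\end{abstract}

\section{Introduction}

The topological entropy of a continuous map on a compact metric space is the supremum of the entropies of its invariant measures. Both sides of this identity have counterparts for a sequence of maps $f_n:X_n\rightarrow X_{n+1}$. The topological entropy $\htop(f_{1,\infty})$ is due to Kolyada and Snoha \cite{KSn} and Kolyada, Misiurewicz and Snoha \cite{KMS}. The metric entropy of a sequence of measures with $f_n\mu_n=\mu_{n+1}$ is due to Kawan \cite{Ka1}. It is computed from a family $\EM$ of sequences of partitions, the Misiurewicz class. The main theorem of \cite{Ka1} says that for equicontinuous systems
\begin{equation}\label{eq_kawan}
  \sup_{\mu_{1,\infty}}h_{\EM}(f_{1,\infty};\mu_{1,\infty}) \leq \htop(f_{1,\infty}).
\end{equation}
When equality holds, one speaks of a full variational principle. The problem of deciding when this happens was posed in \cite{Ka1}, and the survey \cite{Ka3} describes it as completely open. Kawan and Latushkin \cite{KLa} obtained equality for certain nonstationary subshifts of finite type, including the uniformly primitive ones. Both entropies were computed for $C^2$-expanding sequences with smooth initial measures in \cite{Ka2}. A second problem, left open in \cite{KLa,Ka3}, is whether $\EM$ always contains arbitrarily fine partitions when the spaces are uniformly totally bounded.

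The later variational principles that we know of use other quantities on the measure side. Following Feng and Huang \cite{FHu}, the Bowen and packing entropies of nonautonomous systems, as well as related pressures, have been expressed by quantities such as local entropies of Brin--Katok type (see, e.g., \cite{CMi,Ju,XZh,ZZh}). Bi\'s \cite{Bis} obtains a variational principle for an entropy function defined from the pressure by convex duality. These results do not determine the left-hand side of \eqref{eq_kawan}, which, as we shall see, is in general neither the Bowen, nor the packing, nor the topological entropy.

The purpose of this paper is to determine that quantity for every system. If, for instance, all $X_n$ are the same compact metric space, our result reads
\begin{equation}\label{eq_intro}
  \sup_{\mu_{1,\infty}}h_{\EM}(f_{1,\infty};\mu_{1,\infty})
  = \lim_{\eps\searrow0}\,\sup_{S}\,\inf_{X_1=\bigcup_j Z_j}\,\sup_j\,\liminf_{S\ni n\rightarrow\infty}\frac1n\log\rsep(n,\eps,Z_j).
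\end{equation}
Here $S$ runs through the infinite subsets of $\N$, the infimum is taken over countable covers, and $\rsep$ counts separated points. Thus a measure detects orbit growth exactly when this growth survives countable decompositions and occurs along one common sequence of times.

The paper is structured as follows. Section \ref{sec_prelims} collects the definitions. In Section \ref{sec_covers}, we relate the Misiurewicz class to sequences of open covers of bounded cardinality. In particular, we answer the question of Kawan and Latushkin on fine partitions affirmatively.

Section \ref{sec_vp} contains the main result, Theorem \ref{thm_main}, and a necessary and sufficient condition for the supremum to be attained. For the upper bound, a weak limit of corrected information functions takes the place of the Shannon--McMillan--Breiman theorem. No power rule is involved, which is why equicontinuity can be dropped. For the lower bound, we produce measures by a category argument.

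In Section \ref{sec_top}, we return to \eqref{eq_kawan}. We prove equality for a class of systems which contains all topologically exact systems on a fixed space. Then we disprove it for a sequence of quadratic polynomials on the interval, and we separate our quantity from the Bowen and packing entropies.

\section{Preliminaries}\label{sec_prelims}

\subsection{Notation}

Throughout, a \emph{topological NDS} consists of nonempty compact metric spaces $(X_n,\varrho_n)$ and continuous maps $f_n:X_n\rightarrow X_{n+1}$, $n\geq1$. Further hypotheses will always be stated. We put $f_1^0:=\mathrm{id}$ and $f_1^n:=f_n\circ\cdots\circ f_1$. The sequence $X_{1,\infty}=\{X_n\}$ is \emph{uniformly totally bounded} if for every $\eps>0$ there is $k$ such that each $X_n$ is covered by $k$ balls of radius $\eps$. This holds if all $X_n$ are subspaces of one compact metric space.

If $\AC=\{\AC_n\}$ is a sequence of covers or partitions of the spaces $X_n$, we write
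\begin{equation*}
  \AC^n := \bigvee_{i=0}^{n-1}f_1^{-i}\AC_{i+1}.
\end{equation*}
The least number of members of $\AC^n$ needed to cover $A\subset X_1$ is $\NC(\AC^n,A)$. The exponential growth rates of the empty set are understood to be zero, and $\dist(x,\emptyset):=\infty$.

For a Polish space $Y$, let $\MC(Y)$ be the space of Borel probability measures with the topology of weak convergence. It is Polish, the finitely supported measures are dense in it, and $\nu\mapsto\nu(F)$ is upper semicontinuous for closed $F$. A subset of $X_1$ is \emph{analytic} if it is a continuous image of a Polish space. Borel sets are analytic, and analytic sets are measurable for the completion of every $\mu\in\MC(X_1)$. For these facts see \cite{Kec}.

\subsection{Metric Entropy}

An invariant sequence $\mu_{1,\infty}$ is determined by its first member $\mu\in\MC(X_1)$, which is arbitrary, via $\mu_n=f_1^{n-1}\mu$. Following \cite{Ka1}, the \emph{Misiurewicz class} $\EM(\mu)$ consists of the sequences $\PC$ of Borel partitions $\PC_n=\{P_{n,1},\ldots,P_{n,k}\}$ of $X_n$, with $k$ independent of $n$, which have the following property. For each $\eps>0$ there are $\delta>0$ and compact sets $C_{n,j}\subset P_{n,j}$ such that, for all $n$,
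\begin{enumerate}
\item[(a)] $\mu_n(P_{n,j}\setminus C_{n,j})\leq\eps$ for all $j$;
\item[(b)] $\varrho_n(x,y)\geq\delta$ whenever $x\in C_{n,i}$, $y\in C_{n,j}$ and $i\neq j$.
\end{enumerate}
As in \cite{KLa}, any of these sets may be empty. We abbreviate the metric entropy $h_{\EM}(f_{1,\infty};\mu_{1,\infty})$ to
\begin{equation*}
  h(\mu) := \sup_{\PC\in\EM(\mu)}h(\mu;\PC),\qquad h(\mu;\PC):=\limsup_{n\rightarrow\infty}\frac1nH_{\mu}(\PC^n),
\end{equation*}
where $H_\mu$ is the Shannon entropy. This definition makes sense whether or not the maps are equicontinuous.

\subsection{Topological Entropies}

Let $\varrho_{1,n}(x,y):=\max_{0\leq i<n}\varrho_{i+1}(f_1^i(x),f_1^i(y))$. A set is $(n,\eps)$-separated if its distinct points have $\varrho_{1,n}$-distance greater than $\eps$, and $\rsep(n,\eps,A)$ is the largest cardinality of such a subset of $A$. The topological entropy, and the packing entropy of $Z\subset X_1$, are
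\begin{align*}
  \htop(f_{1,\infty}) &:= \lim_{\eps\searrow0}\limsup_{n\rightarrow\infty}\frac1n\log\rsep(n,\eps,X_1),\\
  \hP(Z) &:= \lim_{\eps\searrow0}\,\inf_{Z\subset\bigcup_jZ_j}\,\sup_j\,\limsup_{n\rightarrow\infty}\frac1n\log\rsep(n,\eps,Z_j).
\end{align*}
Here and below, $\{Z_j\}$ denotes a countable family of subsets of $X_1$. (This is the description of packing entropy as a modified upper capacity; we do not need the one by packing measures from \cite{FHu}.) The Bowen entropy $\hB(Z)$ (cf.~\cite{Bow,FHu}) is the limit for $\eps\searrow0$ of the infimum of all $s>0$ with the following property: for every $N$, the set $Z$ has a countable cover by balls $B(x_j,\eps;\varrho_{1,n_j})$ with $n_j\geq N$ and $\sum_je^{-sn_j}<1$.

\section{Covers and the Misiurewicz Class}\label{sec_covers}

\subsection{Covers of Bounded Cardinality}

The partitions in an element of $\EM(\mu)$ have bounded cardinality, so we impose the same restriction on covers. Let $\Lb$ be the family of all sequences $\UC$ of open covers $\UC_n=\{U_{n,1},\ldots,U_{n,k}\}$ of $X_n$, with $k$ independent of $n$, for which there is $\lambda>0$ such that every open $\lambda$-ball in any $X_n$ lies in a member of $\UC_n$. With such $\UC$ and $\lambda$ we associate the functions
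\begin{equation}\label{eq_phi}
  \varphi_{n,j}(x) := \min\{\lambda,\dist(x,X_n\setminus U_{n,j})\}.
\end{equation}
They are $1$-Lipschitz, $\{\varphi_{n,j}>0\}=U_{n,j}$, and $\max_j\varphi_{n,j}\equiv\lambda$.

The closed $\eps$-balls of $\varrho_{1,n}$ around a maximal $(n,\eps)$-separated subset of $A$ cover $A$. Hence,
\begin{equation}\label{eq_comp1}
  \NC(\UC^n,A)\leq\rsep(n,\eps,A)\qquad\mbox{if } \eps<\lambda.
\end{equation}
In the other direction, clearly
\begin{equation}\label{eq_comp2}
  \rsep(n,\eps,A)\leq\NC(\UC^n,A)\qquad\mbox{if }\diam U_{i,j}\leq\eps\mbox{ for all }i,j.
\end{equation}
If $X_{1,\infty}$ is uniformly totally bounded, a sequence $\UC\in\Lb$ as in \eqref{eq_comp2} exists for every $\eps>0$: cover each $X_n$ by $k$ balls of radius $\eps/4$ and double the radii. For general spaces, the following lemma provides a substitute for separated sets.

\begin{lemma}\label{lem_star}
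For every $\UC\in\Lb$ there is $\VC\in\Lb$ with the following property. For each $n$, every nonempty $A\subset X_1$ contains a finite set $E$ such that $\#E\geq\NC(\UC^n,A)$ and $\#(E\cap\cl V)\leq1$ for all $V\in\VC^n$.
\end{lemma}

\begin{proof}
Let $\VC_n$ be the join of the $k$ open covers
\begin{equation*}
  \big\{\{\varphi_{n,j}<2\lambda/3\},\ \{\varphi_{n,j}>\lambda/3\}\big\},\qquad j=1,\ldots,k.
\end{equation*}
It has at most $2^k$ members, and every $(\lambda/6)$-ball lies in one of them. So $\VC\in\Lb$. Given $x\in X_n$, pick $j$ with $\varphi_{n,j}(x)=\lambda$. Every $V\in\VC_n$ with $x\in\cl V$ must then lie in $\{\varphi_{n,j}>\lambda/3\}$, so that $\cl V\subset U_{n,j}$. We apply this along the trajectory of $x\in X_1$ and use continuity of the maps $f_1^i$. This gives one set $U(x)\in\UC^n$ which contains $\cl V$ for all $V\in\VC^n$ with $x\in\cl V$.

Let $E\subset A$ have maximal cardinality among the sets that meet each $\cl V$, $V\in\VC^n$, in at most one point. Such sets have at most $\#\VC^n$ elements. By maximality, each point of $A$ lies in some $\cl V$ together with a point of $E$. Thus the sets $U(x)$, $x\in E$, cover $A$.
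\end{proof}

\subsection{Fine Partitions}

To construct elements of $\EM(\mu)$, we cut along a level of the functions \eqref{eq_phi} which depends on $n$. Selecting a level whose neighborhoods are small at all scales is a familiar device of smooth ergodic theory (cf.~\cite{LSt}). What matters here is that the estimate is independent of the measure.

\begin{prop}\label{prop_fine}
For all $\mu\in\MC(X_1)$ and $\UC\in\Lb$ there is $\PC\in\EM(\mu)$ with $P_{n,j}\subset U_{n,j}$ for all $n$ and $j$.
\end{prop}

\begin{proof}
Let $\tau_n$ be the sum of the push-forwards of $\mu_n$ under $\varphi_{n,1},\ldots,\varphi_{n,k}$. This is a measure of mass $k$ on $\R$, so $\int_{\R}\tau_n((t,t+\delta))\,\rmd t=k\delta$ by Fubini's theorem. Put $\delta_l:=4^{-l}\lambda/2$ for $l\geq1$. By Markov's inequality, the set of all $t$ with $\tau_n((t,t+\delta_l))>k2^{-l}$ has Lebesgue measure at most $2^{-l}\lambda/2$. These bounds add up to $\lambda/2$. Hence, there is $t_n\in(0,\lambda)$ with
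\begin{equation}\label{eq_level}
  \tau_n((t_n,t_n+\delta_l))\leq k2^{-l}\qquad\mbox{for all } l\geq1.
\end{equation}
Define
\begin{align*}
  P_{n,j} &:= \{\varphi_{n,j}>t_n\}\cap\bigcap_{i<j}\{\varphi_{n,i}\leq t_n\},\\
  C^l_{n,j} &:= \{\varphi_{n,j}\geq t_n+\delta_l\}\cap\bigcap_{i<j}\{\varphi_{n,i}\leq t_n\}.
\end{align*}
Since $0<t_n<\lambda$, the sets $P_{n,j}$ partition $X_n$ and $P_{n,j}\subset U_{n,j}$. The sets $C^l_{n,j}\subset P_{n,j}$ are compact, and \eqref{eq_level} gives $\mu_n(P_{n,j}\setminus C^l_{n,j})\leq k2^{-l}$. If $x\in C^l_{n,i}$ and $y\in C^l_{n,j}$ with $i<j$, then
\begin{equation*}
  \varrho_n(x,y)\geq\varphi_{n,i}(x)-\varphi_{n,i}(y)\geq\delta_l.
\end{equation*}
Thus (a) and (b) hold with $\delta=\delta_l$ as soon as $k2^{-l}\leq\eps$.
\end{proof}

Applying this to covers of small diameter answers the question from \cite{KLa}. As observed there, the hypothesis on the spaces is necessary.

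\begin{cor}
If $X_{1,\infty}$ is uniformly totally bounded, then for every $\mu\in\MC(X_1)$ and $\eps>0$ the class $\EM(\mu)$ contains a sequence of partitions into sets of diameter at most $\eps$.
\end{cor}

\section{The Variational Principle}\label{sec_vp}

\subsection{Growth Along a Common Sequence of Times}

\begin{defi}\label{def_main}
Let $Z\subset X_1$ be nonempty. Below, $\UC$ runs through $\Lb$ and $S$ through the infinite subsets of $\N$.
\begin{enumerate}
\item[(i)] We put
\begin{align*}
  c_S(\UC,A) &:= \liminf_{S\ni n\rightarrow\infty}\frac1n\log\NC(\UC^n,A),\\
  h_*(Z) &:= \sup_{\UC,S}\ \inf_{Z\subset\bigcup_jZ_j}\ \sup_j\ c_S(\UC,Z_j).
\end{align*}
\item[(ii)] We let $b_S(\UC,Z)$ be the infimum of all $s>0$ such that, for every $N$, the set $Z$ has a countable cover by sets $U_j\in\UC^{n_j}$ with $n_j\in S$, $n_j\geq N$ and $\sum_je^{-sn_j}<1$.
\item[(iii)] The \emph{simultaneous entropy} of a nonempty compact set $K\subset X_1$ is
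\begin{equation*}
  \hsim(K) := \sup_{\UC}\ \inf_{W_1,\ldots,W_r}\ \limsup_{n\rightarrow\infty}\ \min_{1\leq i\leq r}\frac1n\log\NC(\UC^n,W_i),
\end{equation*}
where the infimum is taken over all finite families of nonempty relatively open subsets of $K$.
\end{enumerate}
\end{defi}

If $X_{1,\infty}$ is uniformly totally bounded, then by \eqref{eq_comp1} and \eqref{eq_comp2} we may replace $\NC(\UC^n,\cdot)$ by $\rsep(n,\eps,\cdot)$ and $\sup_{\UC}$ by $\lim_{\eps\searrow0}$ in (i) and (iii). In this case, $h_*(X_1)$ is the right-hand side of \eqref{eq_intro}.

\begin{remark}
Items (ii) and (iii) have relatives in dimension theory. The number $b_S$ is Bowen's entropy with orbit lengths restricted to $S$. Hausdorff dimensions with restricted diameters were studied by Balka and Keleti \cite{BKe}. The simultaneous entropy is a dynamical version of the local uniform upper box dimension, which Bayart \cite{Bay} introduced to compute the upper $L^q$-dimensions of typical measures for $q>1$.
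\end{remark}

\subsection{From Measures to Compact Sets}

Call a nonempty compact set $K$ \emph{$\mu$-essential} if all its nonempty relatively open subsets have positive $\mu$-measure. Every $\mu$-measurable set of positive measure contains a $\mu$-essential set: take a compact subset of positive measure, and then the support of the restriction of $\mu$ to it. The next proposition is the main step towards the upper bound.

\begin{prop}\label{prop_density}
Let $\mu\in\MC(X_1)$ and let $s<h(\mu)$ be a real number. Then there is a Borel function $g\in L^2(\mu)$ with $\int g\,\rmd\mu>s$ such that
\begin{equation*}
  \hsim(K)\geq\inf_{x\in K}g(x)\qquad\mbox{for every $\mu$-essential set } K.
\end{equation*}
\end{prop}

\begin{proof}
Choose $\PC\in\EM(\mu)$, $\PC_n=\{P_{n,1},\ldots,P_{n,k}\}$, and $\eta>0$ with $h(\mu;\PC)>s+2\eta$. Fix $L>0$ with $ke^{-L}\leq\eta$. Let $\delta$ and $C_{n,j}$ satisfy (a) and (b) for $\eps:=\eta/(kL)$. As in Misiurewicz's proof of the classical variational principle (see \cite{Ka1,Mis}), put
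\begin{equation*}
  B_n := X_n\setminus\bigcup_{j=1}^kC_{n,j},\qquad U_{n,j}:=B_n\cup C_{n,j}=X_n\setminus\bigcup_{i\neq j}C_{n,i}.
\end{equation*}
An open $(\delta/2)$-ball meets at most one of the sets $C_{n,j}$, so the $U_{n,j}$ form a sequence $\UC\in\Lb$. Moreover, $\mu_n(B_n)\leq\eta/L$.

For $w=(w_0,\ldots,w_{n-1})\in\{1,\ldots,k\}^n$ write
\begin{equation*}
  P_w:=\bigcap_{i=0}^{n-1}f_1^{-i}P_{i+1,w_i},\qquad U_w:=\bigcap_{i=0}^{n-1}f_1^{-i}U_{i+1,w_i}.
\end{equation*}
Let $I_n:=-\log\mu(P_w)$ on $P_w$ if $\mu(P_w)>0$, and $I_n:=0$ on the remaining null set. Let $v_n(x)$ be the number of $i\in\{0,\ldots,n-1\}$ with $f_1^i(x)\in B_{i+1}$. We consider the corrected information function
\begin{equation*}
  F_n := I_n-Lv_n-n\eta.
\end{equation*}
Since $\int I_n\,\rmd\mu=H_\mu(\PC^n)$ and $\int v_n\,\rmd\mu\leq n\eta/L$, we have
\begin{equation}\label{eq_mean}
  \limsup_{n\rightarrow\infty}\frac1n\int F_n\,\rmd\mu\geq h(\mu;\PC)-2\eta>s.
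\end{equation}

If $x\in U_u\cap P_w$ and $u_i\neq w_i$, then $f_1^i(x)\notin C_{i+1,u_i}$, and hence $f_1^i(x)\in B_{i+1}$. So on $U_u\cap P_w$ the function $v_n$ is at least the Hamming distance $d(u,w)$. For every $u$ it follows that
\begin{align*}
  \int_{U_u}e^{F_n}\,\rmd\mu &\leq e^{-n\eta}\sum_{w:\ \mu(P_w)>0}\frac{\mu(U_u\cap P_w)}{\mu(P_w)}e^{-Ld(u,w)}\\
  &\leq e^{-n\eta}\left(1+(k-1)e^{-L}\right)^n\leq1.
\end{align*}
Consequently, $\int_Ae^{F_n}\,\rmd\mu\leq\NC(\UC^n,A)$ for every Borel set $A$. If $\mu(A)>0$, Jensen's inequality yields
\begin{equation}\label{eq_jensen}
  \frac{1}{\mu(A)}\int_AF_n\,\rmd\mu\leq\log\NC(\UC^n,A)-\log\mu(A).
\end{equation}

As $\PC^n$ has at most $k^n$ members, $\mu\{I_n>n\log k+t\}\leq e^{-t}$ for all $t\geq0$. Together with $I_n\geq0$ and $0\leq v_n\leq n$, this shows that the sequence $F_n/n$ is bounded in $L^2(\mu)$. We pass to a subsequence realizing the upper limit in \eqref{eq_mean}, and then to a weakly convergent one. In this way we obtain an infinite set $S$ and a Borel function $g\in L^2(\mu)$ with $\int g\,\rmd\mu>s$ such that $F_n/n\rightarrow g$ weakly along $S$. Dividing \eqref{eq_jensen} by $n$, we find
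\begin{equation*}
  \frac{1}{\mu(A)}\int_Ag\,\rmd\mu\leq c_S(\UC,A)\qquad\mbox{whenever }\mu(A)>0.
\end{equation*}
Note that $\UC$ and $S$ do not depend on $A$. If $W_1,\ldots,W_r$ are nonempty relatively open subsets of a $\mu$-essential set $K$, we therefore get
\begin{equation*}
  \limsup_{n\rightarrow\infty}\min_i\frac1n\log\NC(\UC^n,W_i)\geq\min_ic_S(\UC,W_i)\geq\inf_Kg,
\end{equation*}
and the assertion follows.
\end{proof}

\subsection{From Sets to Measures}

The category argument in the next proof is adapted from the study of typical measures (cf.~\cite{Bay}). We carry it out on an auxiliary Polish space in order to include analytic sets.

\begin{prop}\label{prop_baire}
Let $Y$ be a nonempty Polish space, $\pi:Y\rightarrow X_1$ continuous, $\UC\in\Lb$ and $s>0$. Assume that for all nonempty open sets $W_1,\ldots,W_r\subset Y$, $r\geq1$, there are infinitely many $n$ with
\begin{equation}\label{eq_simul}
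  \NC(\UC^n,\pi(W_i))>e^{sn}\qquad\mbox{for } i=1,\ldots,r.
\end{equation}
Let $\VC$ be given by Lemma \ref{lem_star}. Then for all $\nu$ in a dense $G_\delta$-subset of $\MC(Y)$ the measure $\mu=\pi\nu$ satisfies
\begin{equation}\label{eq_frostman}
  \max_{V\in\VC^n}\mu(V)<e^{-sn}\qquad\mbox{for infinitely many } n,
\end{equation}
and $h(\mu)\geq s$.
\end{prop}

\begin{proof}
By upper semicontinuity, the sets
\begin{equation*}
  G_n := \left\{\nu\in\MC(Y)\ :\ \nu(\pi^{-1}(\cl V))<e^{-sn}\mbox{ for all }V\in\VC^n\right\}
\end{equation*}
are open. We claim that $\bigcup_{n\geq N}G_n$ is dense for every $N$. It is enough to approximate a finitely supported measure $\nu_0=\sum_{i=1}^rp_i\delta_{y_i}$. Given $l\geq1$, let $W_i$ be the open $(1/l)$-ball around $y_i$, and choose $n\geq N$ with \eqref{eq_simul}. Lemma \ref{lem_star} gives finite sets $E_i\subset\pi(W_i)$ with $\#E_i>e^{sn}$ which meet each $\cl V$, $V\in\VC^n$, at most once. Choose one preimage in $W_i$ of each point of $E_i$, and let $\kappa_i$ be the uniform distribution on these preimages. Then $\nu_l:=\sum_ip_i\kappa_i$ satisfies
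\begin{equation*}
  \nu_l(\pi^{-1}(\cl V))\leq\sum_{i=1}^r\frac{p_i}{\#E_i}<e^{-sn}\qquad\mbox{for all }V\in\VC^n,
\end{equation*}
so $\nu_l\in G_n$. Since $\nu_l\rightarrow\nu_0$ as $l\rightarrow\infty$, the claim is proved.

By Baire's theorem, $\bigcap_N\bigcup_{n\geq N}G_n$ is a dense $G_\delta$-set. For $\nu$ in this set, $\mu=\pi\nu$ satisfies \eqref{eq_frostman}. Proposition \ref{prop_fine}, applied to $\mu$ and $\VC$, gives $\PC\in\EM(\mu)$ such that each member of $\PC^n$ lies in a member of $\VC^n$. For the $n$ in \eqref{eq_frostman} we thus have $H_\mu(\PC^n)\geq sn$. Hence, $h(\mu)\geq s$.
\end{proof}

\subsection{The Main Theorem}

\begin{theo}\label{thm_main}
For every topological NDS and every nonempty analytic set $Z\subset X_1$,
\begin{equation*}
  \sup_{\mu(Z)=1}h(\mu) \;=\; \sup_{K\subset Z}\hsim(K) \;=\; \sup_{\UC,S}b_S(\UC,Z) \;=\; h_*(Z),
\end{equation*}
where $K$ runs through the nonempty compact subsets of $Z$. In particular,
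\begin{equation*}
  \sup_{\mu_{1,\infty}}h_{\EM}(f_{1,\infty};\mu_{1,\infty}) = h_*(X_1).
\end{equation*}
\end{theo}

\begin{proof}
Denote the first three quantities by $\alpha$, $\beta$ and $\gamma$. All four are nonnegative. We show that $\alpha\leq\beta\leq\gamma\leq h_*(Z)\leq\alpha$.

\emph{Step 1: $\alpha\leq\beta$.} Let $\mu(Z)=1$ and $s<h(\mu)$, and take $g$ from Proposition \ref{prop_density}. The set $Z\cap\{g>s\}$ has positive measure. So it contains a $\mu$-essential set $K$, and $\hsim(K)\geq s$.

\emph{Step 2: $\beta\leq\gamma$.} Let $K\subset Z$ be compact and $0<s<\hsim(K)$. For some $\UC$, the hypothesis of Proposition \ref{prop_baire} holds with $Y=K$ and $\pi$ the inclusion. Hence, there are $\VC\in\Lb$, a measure $\mu$ with $\mu(K)=1$, and an infinite set $S$ such that $\mu(V)<e^{-sn}$ for all $n\in S$ and $V\in\VC^n$. If sets $V_j\in\VC^{n_j}$ with $n_j\in S$ cover $Z$, then for all $t\leq s$
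\begin{equation*}
  \sum_je^{-tn_j}\geq\sum_j\mu(V_j)\geq1.
\end{equation*}
Therefore, $b_S(\VC,Z)\geq s$.

\emph{Step 3: $\gamma\leq h_*(Z)$.} Fix $\UC$, $S$ and $s>h_*(Z)$. There is a cover $Z\subset\bigcup_{j\geq1}Z_j$ with $c_S(\UC,Z_j)<s$ for all $j$. Given $N$, choose $n_j\in S$ with $n_j\geq N$ and $\NC(\UC^{n_j},Z_j)e^{-sn_j}<2^{-j}$. Minimal covers of the sets $Z_j$ by members of $\UC^{n_j}$ together form a cover of $Z$ as required in Definition \ref{def_main} (ii). Thus $b_S(\UC,Z)\leq s$.

\emph{Step 4: $h_*(Z)\leq\alpha$.} Let $0<s<h_*(Z)$. Choose $\UC$ and $S$ for which the infimum in Definition \ref{def_main} (i) exceeds $s$. Call a subset of $X_1$ \emph{small} if it can be covered by countably many sets $A$ with $c_S(\UC,A)\leq s$. Subsets and countable unions of small sets are small, and $Z$ is not small.

Write $Z=\pi(Y_0)$ with $Y_0$ Polish and $\pi$ continuous. Let $O$ be the union of all open subsets of $Y_0$ with small image. Countably many of them already cover $O$, so $\pi(O)$ is small. Hence, $Y:=Y_0\setminus O$ is nonempty, and it is Polish because it is closed. If an open set $W\subset Y_0$ meets $Y$, then $\pi(W\cap Y)$ is not small. Otherwise $\pi(W)\subset\pi(W\cap Y)\cup\pi(O)$ would be small, which would imply $W\subset O$. In particular,
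\begin{equation*}
  c_S(\UC,\pi(W\cap Y))>s.
\end{equation*}
So for finitely many nonempty open subsets of $Y$, the inequalities \eqref{eq_simul} hold for all large $n\in S$. Proposition \ref{prop_baire} gives $\nu\in\MC(Y)$ with $h(\pi\nu)\geq s$. Since $\pi(Y)\subset Z$, we have $(\pi\nu)(Z)=1$, and so $\alpha\geq s$.
\end{proof}

The following corollary contains the inequality \eqref{eq_kawan}.

\begin{cor}\label{cor_chain}
For every topological NDS and every $\mu\in\MC(X_1)$,
\begin{equation*}
  h(\mu)\leq h_*(X_1)\leq\hP(X_1)\leq\htop(f_{1,\infty}).
\end{equation*}
If $X_{1,\infty}$ is uniformly totally bounded, then also $\hB(X_1)\leq h_*(X_1)$.
\end{cor}

\begin{proof}
The first inequality is part of Theorem \ref{thm_main}, the second follows from \eqref{eq_comp1}, and the third from the trivial cover of $X_1$. Under the additional assumption, for each $\eps>0$ there is $\UC\in\Lb$ whose members have diameter less than $\eps$. Each member of $\UC^n$ then lies in an $\eps$-ball of $\varrho_{1,n}$. Hence, $\hB(X_1)\leq\sup_{\UC}b_{\N}(\UC,X_1)\leq h_*(X_1)$.
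\end{proof}

\begin{remark}
Suppose that all $f_n$ act on one space and preserve one measure $\mu$. By inner regularity, $\EM(\mu)$ contains all constant sequences of finite Borel partitions. So their entropies are at most $\htop(f_{1,\infty})$, even without equicontinuity. (For sequence entropy this inequality is known; see \cite{Car,Goo}.) Evdoridou, Fagella, Rippon and Stallard \cite[Thm.~E]{EFRS} prove that the maps $f_n(z)=z(z+\lambda_n)/(1+\lambda_nz)$ of the unit circle, with $0<\lambda_n<1$ and $\sum_n(1-\lambda_n)<\infty$, form a system of topological entropy zero. This system preserves Lebesgue measure but is not equicontinuous, and they ask whether its metric entropy vanishes. By Corollary \ref{cor_chain}, it does.
\end{remark}

\subsection{Measures of Maximal Entropy}

\begin{theo}\label{thm_mme}
Consider a topological NDS and a nonempty analytic set $Z\subset X_1$.
\begin{enumerate}
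\item[(i)] If $K\subset X_1$ is nonempty and compact, then $h(\mu)\geq\hsim(K)$ for all $\mu$ in a dense $G_\delta$-subset of $\MC(K)$.
\item[(ii)] Let $h_*(Z)<\infty$. There is a measure with $\mu(Z)=1$ and $h(\mu)=h_*(Z)$ iff there is a nonempty compact set $K\subset Z$ with $\hsim(K)=h_*(Z)$.
\item[(iii)] If $h_*(Z)=\infty$, there is a measure with $\mu(Z)=1$ and $h(\mu)=\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
For (i) we may assume $\hsim(K)>0$. Apply Proposition \ref{prop_baire} with $Y=K$ to a sequence of positive numbers $s_j$ increasing strictly to $\hsim(K)$, and intersect the resulting $G_\delta$-sets.

The ``if'' part of (ii) follows from (i) and Theorem \ref{thm_main}. Conversely, let $\mu(Z)=1$ and $h(\mu)=h_*(Z)=:a$. For $j\geq1$ take $g_j$ from Proposition \ref{prop_density} with $\int g_j\,\rmd\mu>a-4^{-j}$. If $\mu\{g_j>t\}>0$ for some $t>a$, then $Z$ would contain a compact set with $\hsim\geq t$, contrary to Theorem \ref{thm_main}. So $a-g_j\geq0$ almost everywhere, and Markov's inequality gives $\mu\{g_j\leq a-2^{-j}\}<2^{-j}$. Consequently,
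\begin{equation*}
  Z\cap\bigcap_{j\geq1}\{g_j>a-2^{-j}\}
\end{equation*}
has positive measure. A $\mu$-essential subset $K$ of it satisfies $\hsim(K)\geq a-2^{-j}$ for all $j$. By Theorem \ref{thm_main}, $\hsim(K)=a$.

For (iii), use Step 4 above with $s=4^j$, $j\geq1$. It gives measures $\mu^{(j)}$ concentrated on $Z$ and sequences $\VC^{(j)}\in\Lb$ satisfying \eqref{eq_frostman}. Put $\mu:=\sum_j2^{-j}\mu^{(j)}$. For fixed $j$, Proposition \ref{prop_fine} yields $\PC\in\EM(\mu)$ refining $\VC^{(j)}$. By concavity of the Shannon entropy,
\begin{equation*}
  H_\mu(\PC^n)\geq2^{-j}H_{\mu^{(j)}}(\PC^n)\geq2^jn
\end{equation*}
for infinitely many $n$. Hence, $h(\mu)\geq2^j$ for all $j$.
\end{proof}

\section{Relation to Topological Entropy}\label{sec_top}

By Theorem \ref{thm_main} and Corollary \ref{cor_chain}, equality holds in \eqref{eq_kawan} if and only if $X_1$ contains compact sets whose simultaneous entropies approach $\htop(f_{1,\infty})$. In this section, we verify this criterion for several classes of systems and then show how it can fail.

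\subsection{Systems with a Full Variational Principle}

We call a system \emph{topologically exact} if for every nonempty open $W\subset X_1$ there is $m$ with $f_1^m(W)=f_1^m(X_1)$. Such systems satisfy condition (i) of the next theorem, since one can take $y\in W$ with $f_1^m(y)=f_1^m(x)$.

\begin{theo}\label{thm_full}
Let $X_{1,\infty}$ be uniformly totally bounded, and assume one of the following conditions:
\begin{enumerate}
\item[(i)] For every $\eps>0$ and nonempty open $W\subset X_1$ there is $m\geq1$ such that for all $x\in X_1$ and $n>m$ some $y\in W$ satisfies
\begin{equation*}
  \varrho_{i+1}(f_1^i(x),f_1^i(y))\leq\eps\qquad\mbox{for } m\leq i<n.
\end{equation*}
\item[(ii)] All $X_n$ equal a compact group $G$ with a left-invariant metric, and $f_n(x)=a_nT_n(x)$ with $a_n\in G$ and continuous endomorphisms $T_n$.
\end{enumerate}
Then $h(\mu)=\htop(f_{1,\infty})$ for all $\mu$ in a dense $G_\delta$-subset of $\MC(X_1)$.
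\end{theo}

\begin{proof}
Fix $\eps>0$. We claim that for each nonempty open $W\subset X_1$ there is a constant $C_W$ such that, for all large $n$,
\begin{equation}\label{eq_homog}
  \rsep(n,4\eps,X_1)\leq C_W\,\rsep(n,\eps,W).
\end{equation}
In case (i), take $m$ as in the hypothesis and $n>m$. Let $D\subset X_1$ be a maximal $(m,\eps)$-separated set and $E\subset W$ a maximal $(n,\eps)$-separated set. For $x\in X_1$ choose $y\in W$ as in (i), and then $p\in D$ and $q\in E$ with $\varrho_{1,m}(x,p)\leq\eps$ and $\varrho_{1,n}(y,q)\leq\eps$. The trajectories of two points with the same pair $(p,q)$ are $2\eps$-close at times $i<m$ and $4\eps$-close at times $m\leq i<n$. So \eqref{eq_homog} holds with $C_W=\#D$. In case (ii), each $f_1^i$ is an endomorphism followed by a left translation, so the metrics $\varrho_{1,n}$ are left-invariant. We can then take for $C_W$ the number of left translates of $W$ needed to cover $G$.

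Now choose $\UC\in\Lb$ as in \eqref{eq_comp2}. Applying \eqref{eq_homog} to finitely many open sets at once gives
\begin{equation*}
  \hsim(X_1)\geq\limsup_{n\rightarrow\infty}\frac1n\log\rsep(n,4\eps,X_1).
\end{equation*}
As $\eps$ was arbitrary, $\hsim(X_1)\geq\htop(f_{1,\infty})$. Theorem \ref{thm_mme} (i) and Corollary \ref{cor_chain} complete the proof.
\end{proof}

\begin{example}
Theorem \ref{thm_full} applies to the following systems.
\begin{enumerate}
\item[(i)] Let $f_n$ be $C^1$-maps of a closed connected Riemannian manifold with $|Df_n(v)|\geq\lambda_n|v|$ for all tangent vectors, where $\lambda_n>0$ and $\sup_m\lambda_1\cdots\lambda_m=\infty$. The maps $f_1^m$ are coverings. By lifting geodesics, one sees that $f_1^m(B(x,r))$ contains the ball of radius $\lambda_1\cdots\lambda_mr$ around $f_1^m(x)$. So the system is topologically exact. This includes the expanding systems of \cite{Ka1,Ka2}, and no upper bound on derivatives is needed.
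\item[(ii)] Consider a nonstationary subshift of finite type as in \cite{KLa}, with alphabets of bounded size and transition matrices $L_n$. Suppose that for each $i$ there is $m_i$ such that $L_i\cdots L_{i+m_i}$ has only positive entries. Then $f_1^{i+m_i}$ maps every nonempty cylinder of length $i$ onto $X_{i+m_i+1}$. So the full variational principle holds, however fast $m_i$ grows.
\end{enumerate}
\end{example}

The hypothesis on the spaces in Theorem \ref{thm_full} cannot be omitted. The next example also shows that the cardinality bound in the definition of $\Lb$ is needed for Theorem \ref{thm_main}.

\begin{example}
Let $A_i$ be a set with $2^i$ elements if $i\in\{1,2,4,8,\ldots\}$, and with one element otherwise. Put $X_n:=\prod_{i\geq n}A_i$ and $\varrho_n(x,y):=2^{-j}$, where $j\geq0$ is minimal with $x_{n+j}\neq y_{n+j}$. Let $f_n$ delete the first coordinate. This system is equicontinuous and topologically exact. Since $\rsep(n,1/2,X_1)=\prod_{i\leq n}\#A_i\geq2^n$, its topological entropy is at least $\log2$. Now take $\UC\in\Lb$ with constants $k$ and $\lambda\geq2^{-r}$, $r\in\N$. Unless one of $n,\ldots,n+r$ is a power of two, $\diam X_n<\lambda$ and hence $X_n\in\UC_n$. So $\log\NC(\UC^n,X_1)=O(\log n)$, and $h_*(X_1)=0$.
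\end{example}

\subsection{A Counterexample in the Logistic Family}

It is known that the growth rate of separated sets is not countably stable. Indeed, Ye and Zhang \cite{YZh} showed that the entropy of a map is attained on a countable compact set. The next theorem shows that this lack of stability destroys the full variational principle even for two polynomials on a fixed interval. Let $q_a(x):=ax(1-x)$ on $[0,1]$. For $1+\sqrt8\leq a<4$, the map $q_a$ has an orbit of period three, and hence $\htop(q_a)>0$ (see \cite{BFr}).

\begin{theo}\label{thm_logistic}
Let $1+\sqrt8\leq a<4$. Let $f_{1,\infty}$ be the concatenation of blocks, the $k$-th of which consists of $k^2$ copies of $q_2$ followed by $k!$ copies of $q_a$. Then
\begin{equation*}
  \htop(f_{1,\infty})\geq\htop(q_a)>0,
\end{equation*}
whereas $\hP([0,1])=0$ and $h(\mu)=0$ for every $\mu\in\MC([0,1])$.
\end{theo}

\begin{proof}
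Let $t_k$ be the number of maps preceding the first $q_a$ in the $k$-th block. Then $t_k/k!\rightarrow0$. Both $q_2$ and $q_a$ map $[0,1/2]$ onto a superset of itself, so $f_1^{t_k}([0,1])\supset[0,1/2]$. Let $R(n,\eps)$ be the largest cardinality of an $(n,\eps)$-separated set for $q_a$. The reflection $x\mapsto1-x$ preserves the Bowen metrics of $q_a$. Hence, $[0,1/2]$ contains a $(k!,\eps)$-separated set for $q_a$ with at least $R(k!,\eps)/2$ points. Taking one preimage of each under $f_1^{t_k}$, we get
\begin{equation*}
  \rsep(t_k+k!,\eps,[0,1])\geq\tfrac12R(k!,\eps).
\end{equation*}
Since $\htop(q_a)=\lim_{\eps\searrow0}\liminf_n\frac1n\log R(n,\eps)$ (see \cite[Sec.~7.2]{Wal}), the first assertion follows.

For the second one, put $d:=a/4\in(1/2,1)$, fix $0<c\leq q_2(d)$, and let $J:=[c,d]$. Note that $c<1/2$. We have $q_2\leq q_a\leq d$, and the concave function $q_2$ is at least $c$ at both endpoints of $J$. So both maps send $J$ into itself. Moreover, $f_1=q_2$ sends $A_c:=[c,1-c]$ into $J$. Thus the image of $A_c$ lies in $J$ at the beginning of the $k$-th block for each $k\geq2$.

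Let $\theta:=\max_{x\in J}|1-2x|<1$. The identity $1-2q_2(x)=(1-2x)^2$ gives $\diam q_2^m(J)\leq\theta^{2^m}$. Both maps are $4$-Lipschitz. Therefore, for $k\geq2$ and $t_k\leq n\leq t_{k+1}$,
\begin{equation*}
  \diam f_1^n(A_c)\leq4^{k!+(k+1)^2}\,\theta^{2^{k^2}}.
\end{equation*}
The right-hand side tends to zero, because $k!=o(2^{k^2})$. Hence, for each $\eps>0$, the numbers $\rsep(n,\eps,A_c)$ are bounded in $n$. The interval $[0,1]$ is the union of $\{0,1\}$ and countably many sets $A_c$. So $\hP([0,1])=0$, and Corollary \ref{cor_chain} gives $h(\mu)=0$ for all $\mu$.
\end{proof}

\subsection{Comparison with Bowen and Packing Entropy}

It remains to see that $h_*$ cannot be replaced in Theorem \ref{thm_main} by one of the two usual countably stable entropies. Equip $\{0,1\}^{\N}$ with the metric $\varrho(x,y)=2^{-\min\{i\geq1\,:\,x_i\neq y_i\}}$ and the shift $\sigma$. A nonempty compact set $\Sigma\subset\{0,1\}^{\N}$ defines an equicontinuous system on uniformly totally bounded spaces by $X_n:=\sigma^{n-1}\Sigma$ and $f_n:=\sigma|_{X_n}$. If $p(m,A)$ is the number of initial words of length $m$ of points in $A\subset\Sigma$, then
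\begin{equation}\label{eq_words}
  \rsep(n,2^{-r-2},A)=p(n+r,A)\qquad\mbox{for all integers } r\geq0.
\end{equation}
In particular, the topological entropy is at most $\log2$.

\begin{prop}
Among these systems there is
\begin{enumerate}
\item[(i)] one with $\hB(\Sigma)=0$ and $h_*(\Sigma)=\log2$;
\item[(ii)] one with $h_*(\Sigma)=0$ and $\hP(\Sigma)=\log2$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $\Sigma$ consist of all $x$ with $x_i=0$ whenever $k!<i\leq(k+1)!$ for an odd $k$. For odd $k$ we have $p((k+1)!,\Sigma)\leq2^{k!}$. Covering $\Sigma$ by the corresponding cylinders shows that $\hB(\Sigma)=0$. For even $k$ we have $p((k+1)!,\Sigma)\geq2^{(k+1)!-k!}$, so the topological entropy is $\log2$. The system is topologically exact, and hence $h_*(\Sigma)=\log2$ by Theorems \ref{thm_main} and \ref{thm_full}.

For (ii), we build a tree in which every part branches, but different parts branch at different times. Let $u_1,u_2,\ldots$ be a list in which every finite binary word occurs infinitely often. We define sets $T_k\subset\{0,1\}^{k!}$, starting with $T_1:=\{0,1\}$. Given $T_k$, choose $w_k\in T_k$ beginning with $u_k$ if this is possible, and arbitrarily otherwise. With $l_k:=(k+1)!-k!$, put
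\begin{equation*}
  T_{k+1}:=\left\{w0^{l_k}:w\in T_k\right\}\cup\left\{w_kv:v\in\{0,1\}^{l_k}\right\}.
\end{equation*}
Let $\Sigma$ be the compact set of all $x$ whose initial word of length $k!$ lies in $T_k$ for every $k$. Each word in $T_k$ is an initial word of a point of $\Sigma$.

Suppose that $\Sigma=\bigcup_jZ_j$. By Baire's theorem, some $Z_j$ is dense in a nonempty cylinder of $\Sigma$, given by a word $u$. Infinitely many $w_k$ begin with $u$, and for these $k$ we have $p((k+1)!,Z_j)\geq2^{l_k}$. By \eqref{eq_words}, $\hP(\Sigma)=\log2$.

By Theorem \ref{thm_main}, it remains to show that $\hsim(K)=0$ for every nonempty compact $K\subset\Sigma$. This is clear if $K$ is finite. Otherwise, there are three distinct words of a common length $\ell$ whose cylinders intersect $K$ in nonempty sets $W_1,W_2,W_3$. Let $k!\leq m<(k+1)!$ with $k\geq2$ and $(k-1)!\geq\ell$. One of the three words is an initial word of neither $w_{k-1}$ nor $w_k$. The points of the corresponding $W_i$ have zeros in all positions from $(k-1)!+1$ to $(k+1)!$. Hence,
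\begin{equation*}
  \min_{1\leq i\leq3}p(m,W_i)\leq2^{(k-1)!}\leq2^{m/k}.
\end{equation*}
Since $k\rightarrow\infty$ as $m\rightarrow\infty$, \eqref{eq_comp1} and \eqref{eq_words} give $\hsim(K)=0$.
\end{proof}

\section{Concluding Remarks and Open Questions}

We have identified the supremum of the metric entropies of an arbitrary topological NDS and decided when it is attained. On uniformly totally bounded spaces it takes the second place in the chain $\hB\leq h_*\leq\hP\leq\htop$, and each of these inequalities is strict for some equicontinuous system. We close with three questions.
\begin{itemize}
\item Our example with $h_*<\hP$ is symbolic. Can this inequality be strict for a sequence of logistic maps?
\item In the situation of Theorem \ref{thm_full}, measures of maximal entropy are generic. Is there a natural finer condition which singles out one of them, as the Parry measure is singled out in the autonomous theory?
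\item The use of a single sequence of times reflects the upper limit in the definition of $h(\mu;\PC)$. Which topological quantity is obtained if a lower limit is used instead?
\end{itemize}

\end{document}
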